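\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Quasimodes near submanifolds]{A short proof of the sharp $L^p$ estimates for quasimodes near submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tacy's $L^p$ estimates for quasimodes on shrinking neighbourhoods of a submanifold, and of their sharpness on the sphere. Every exponent and codimension reduces to one convolution on the real line, and no earlier eigenfunction estimate is assumed. The sharp examples are pieces of Laplace's integral for the zonal harmonic. Their norms are bounded by positivity, without any almost orthogonality estimate.
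\end{abstract}
\maketitle

Throughout, $(M,g)$ is a compact Riemannian manifold without boundary, of dimension $n\ge2$, and $\Delta\ge0$ is its Laplacian. A quasimode is a function $u$, depending on a small parameter $h$, with
$$\norm{(h^2\Delta-1)u}_{L^2(M)}\lesssim h\norm{u}_{L^2(M)}.$$
Given a compact smooth embedded submanifold $\Sigma$ of dimension $k<n$, write $\Sigma_\beta$ for the set of points within distance $h^\beta$ of $\Sigma$. For $\frac12\le\beta\le1$, Tacy \cite{T} found the best exponent in
\begin{equation}\label{main}
\norm{u}_{L^p(\Sigma_\beta)}\lesssim h^{-\sigma}\norm{u}_{L^2(M)}
\end{equation}
and showed that spherical harmonics attain it. This note has two aims.
\begin{enumerate}
\item To prove \eqref{main} in all cases by one direct argument.
\item To obtain the extremal spherical harmonics by a few lines of algebra.
\end{enumerate}

In \cite{T} the upper bounds come from interpolation between three separate theorems:
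\begin{itemize}
\item the estimates on $M$ of Sogge \cite{S88} and Koch--Tataru--Zworski \cite{KTZ};
\item the hypersurface estimates of Burq--G\'erard--Tzvetkov \cite{BGT} and Tacy \cite{T10};
\item the $L^2(\Sigma_\beta)$ estimates of Burq--Zuily \cite{BZ}.
\end{itemize}
Krupchyk \cite{K} obtained the same exponents for spectral clusters by combining \cite{S88} with the dyadic method of \cite{BGT,BZ}. Her bounds lose a logarithm at $(k,p)=(n-2,2)$ and at $(n-1,\frac{2n}{n-1})$.

The examples in \cite{T} are sums of highest weight harmonics, shown to be almost orthogonal by integration by parts and an analysis of products of rotations. Superpositions of this kind on $S^2$ go back to \cite[Remark 5.4]{BGT}; see also \cite[Section 8]{JWX}. Han \cite{Han} computed the inner products exactly on $S^2$. The construction closest to ours is that of Gan--Zhang--Zhu \cite[Section 9]{GZZ}, who build packets on $S^n$ from Gaussian bounds for these inner products.

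We use none of these results. The proof rests on three observations.
\begin{description}
\item[Observation 1] Between two parallel slices a distance $\tau$ apart, the smoothed spectral projector is bounded on $L^2$. Each of the $n-k$ thin directions of $\Sigma_\beta$ improves the bound by a factor $\min(1,h^\beta/\sqrt{h\tau})$.
\item[Observation 2] We may keep just enough of this gain to make the $L^{p'}\to L^p$ bound a multiple of $\tau^{-2/p}$. One use of the Hardy--Littlewood--Sobolev inequality then gives the whole intermediate range of $p$, including the endpoints $\frac{2n}{n-1}$ and $\frac{2(n+1)}{n-1}$. There is no dyadic sum and no separate endpoint theorem.
\item[Observation 3] The highest weight harmonics that peak at a common point with a common phase have nonnegative inner products, and their mean is a zonal harmonic. The norm of the zonal harmonic therefore controls the integral over any set of directions. No decay of the inner products is needed.
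\end{description}

The tools behind the first two observations are classical. Slicing followed by fractional integration is the usual route to Strichartz estimates, as in \cite{KTZ,T10}. The gain in Observation 1 is predicted heuristically in \cite[Section 4]{T}, and we obtain it by freezing the normal variables as in \cite{BZ,K}. Our division of the kernel into cones and cubes is also used by Wang--Zhang \cite[Section 2]{WZ} for $L^2$ restriction in codimension two. The simplifications offered here are Observations 2 and 3. Apart from standard inequalities, we quote only the Hadamard parametrix, the Fourier transform of spherical measure, H\"ormander's $L^2$ bound for nondegenerate phases and the norm of a zonal harmonic.

Section \ref{upper} proves the upper bounds. Section \ref{tubes} reduces sharpness to concentration on tubes, and Section \ref{sphere} produces spherical harmonics that concentrate in this way. Section \ref{scale}, which the proofs do not need, explains why the two halves match.

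\section{$L^p$ bounds on $\Sigma_\beta$}\label{upper}

Put $p_c=\frac{2(n+1)}{n-1}$. If $H^2(M)\not\subset L^p(M)$, which requires $n\ge4$ and $p>p_c$, a quasimode need not belong to $L^p$ at all \cite{BSS}. For these $p$, and only for these, we assume as usual that $u$ is localised in frequency. It is enough that for some fixed $C_0\ge2$ the function
$$u^\sharp=1_{[C_0/h,\infty)}(\sqrt\Delta)u$$
satisfies $\norm{u^\sharp}_{L^\infty}\lesssim\norm{u}_{L^2}$. The localisation assumed in \cite{KTZ,T10} implies this.

\begin{thm}\label{hyp}
Let $k=n-1$ and $\frac12\le\beta\le1$. Every quasimode satisfies \eqref{main} with
$$\sigma=\begin{cases}
\frac{n-1}{2}-\frac np,& p_c\le p\le\infty,\\[2pt]
\frac{\beta(n-1)}{2}-\frac{\beta(n+1)}{p}+\frac1p,&\frac{2n}{n-1}\le p\le p_c,\\[2pt]
\frac{n-1}{4}-\frac{n-2}{2p}-\frac\beta p,&2\le p\le\frac{2n}{n-1}.
\end{cases}$$
\end{thm}

\begin{thm}\label{low}
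Let $k\le n-2$ and $\frac12\le\beta\le1$. Every quasimode satisfies \eqref{main} with
$$\sigma=\begin{cases}
\frac{n-1}{2}-\frac np,& p_c\le p\le\infty,\\[2pt]
\frac{\beta(n-1)}{2}-\frac{\beta(n+1)}{p}+\frac1p,&2\le p\le p_c,
\end{cases}$$
except that for $(k,p)=(n-2,2)$ the right side is multiplied by $|\log h|^{1/2}$.
\end{thm}

These contain Theorems 1.1 and 1.2 of \cite{T}. The second of those allows a logarithm for all $p<p_c$ when $k=n-2$. It is also printed with $\beta(n-1)/p$ in place of $\beta(n+1)/p$. The exponent above is the stronger one, and is the one attained by the examples in \cite{T}.

Fix $\delta<1$ smaller than the injectivity radius. Fix an even Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and $\hat\chi$ supported in $(-\delta,\delta)$. For $\lambda\ge1$ set
$$F(\rho)=\chi(\rho-\lambda)+\chi(\rho+\lambda)=\frac1\pi\int\hat\chi(t)\cos(t\lambda)\cos(t\rho)\,dt.$$
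Let $K(x,x')$ be the kernel of $F(\sqrt\Delta)$ and let $d=d(x,x')$ be the Riemannian distance. The following description of $K$ is standard. We derive it in a form that has no remainder and holds up to the diagonal.

\begin{prop}\label{kernel}
Fix $N$. In a small coordinate patch we have $|K|\lesssim\lambda^{n-1}$ and, for $x\ne x'$,
$$K=\Re(e^{i\lambda d}a),\qquad|\partial_{x,x'}^\gamma a|\lesssim(\lambda/d)^{\frac{n-1}{2}}d^{-|\gamma|}\quad(|\gamma|\le N).$$
\end{prop}

\begin{proof}
The Hadamard parametrix \cite[Theorem 3.1.5]{SH}, written on the Fourier side, states that for $|t|,d<\delta$
$$\cos(t\sqrt\Delta)(x,x')=\sum_{\nu=0}^LA_\nu(x,x')\int_{\R^n}e^{id\xi_1}\big[(\rho^{-1}\partial_\rho)^\nu\cos t\rho\big]_{\rho=|\xi|}\,d\xi+R(t,x,x'),$$
where the $A_\nu$ are smooth and real, and $R\in C^{2N}$ if $L$ is large. Hence
$$K=\sum_\nu A_\nu\int_{\R^n}e^{id\xi_1}F_\nu(|\xi|)\,d\xi+R_\lambda,\qquad F_\nu=(\rho^{-1}\partial_\rho)^\nu F,$$
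where $\norm{R_\lambda}_{C^N}\lesssim\lambda^{-N}$ by integration by parts in $t$. Since $F$ is even, $F_\nu$ is regular at $0$, and $|F_\nu(\rho)|\lesssim_J(1+|\rho-\lambda|)^{-J}$ for $\rho\ge0$ and every $J$. This gives $|K|\lesssim\lambda^{n-1}$.

By \cite[Theorem 1.2.1]{SF}, $\int_{S^{n-1}}e^{is\omega_1}d\omega=\Re(e^{is}c(s))$ with $|c^{(l)}(s)|\lesssim_l s^{-\frac{n-1}2-l}$ for $s>0$. We may therefore take
$$a=\sum_\nu A_\nu\int_0^\infty e^{i(\rho-\lambda)d}c(\rho d)F_\nu(\rho)\rho^{n-1}\,d\rho+e^{-i\lambda d}R_\lambda.$$
As $|\partial^\gamma d|\lesssim d^{1-|\gamma|}$, each derivative costs at most $(1+|\rho-\lambda|)/d$ in the integrals and $\lambda/d$ in the last term. The bounds on $a$ follow.
\end{proof}

Let $m=n-k$. About any point of $\Sigma$ there are coordinates $x=(y,z)\in\R^k\times\R^m$ in which $\Sigma$ lies in $\{z=0\}$ and $g(0)$ is the identity. For any small fixed $\epsilon$, finitely many boxes
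$$Q=[-\epsilon,\epsilon]^k\times[-r,r]^m,\qquad r=Ch^\beta\le\epsilon,$$
cover $\Sigma_\beta$, so we work on one of them. We assume no relation between $\lambda$ and $r$.

Take a smooth partition of unity $\psi_1,\dots,\psi_n$ on $\R^n\setminus\{0\}$, homogeneous of degree zero, with $|x|_\infty\le2|x_j|$ on the support of $\psi_j$. Fix $j$, put $t=x_j$ and call the other coordinates $w$, so that $Q=I\times Q'$. For $t\neq t'$ in $I$, let $K_{t,t'}$ be the operator on $Q'$ with kernel $\psi_j(x-x')K(x,x')$, where $x=(t,w)$ and $x'=(t',w')$.

\begin{prop}\label{slice}
If $\epsilon$ is small enough then, with $\tau=|t-t'|$,
$$\norm{K_{t,t'}}_{L^1\to L^\infty}\lesssim(\lambda/\tau)^{\frac{n-1}2},\qquad\norm{K_{t,t'}}_{L^2\to L^2}\lesssim\min(1,\lambda r^2/\tau)^{\frac m2}.$$
\end{prop}

\begin{proof}
On the support of the kernel $|w-w'|_\infty\le2\tau$ and $d\approx\tau$. The first bound is thus contained in Proposition \ref{kernel}.

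For the second, tile $\R^{n-1}$ by cubes of side $\tau$. Each interacts with boundedly many others, so we may restrict $w$ to one cube, with centre $w_0$. Substitute $w=w_0+\tau v$ and $w'=w_0+\tau v'$, and put $\Lambda=\lambda\tau$. Including the Jacobian $\tau^{n-1}$, the kernel becomes a restriction of
$$\Lambda^{\frac{n-1}2}\Re\big(e^{i\Lambda\Phi(v,v')}b(v,v')\big),\qquad\Phi=d/\tau,$$
with $b$ bounded in $C^N$ and supported in $|v|_\infty,|v'|_\infty\le3$. By Taylor's formula, $d^2=G(x,x')(x-x')\cdot(x-x')$ for a smooth matrix $G$ equal to the identity at $(0,0)$. Hence
$$\Phi=\sqrt{1+|v-v'|^2}+O(\epsilon)\quad\text{in }C^N(\{|v|_\infty,|v'|_\infty\le4\}).$$
The Hessian of $\sqrt{1+|v|^2}$ is positive definite. So for small $\epsilon$ the quadratic form of $\partial_v\partial_{v'}\Phi$ is uniformly negative definite, and all its principal minors are bounded away from zero.

H\"ormander's theorem (\cite{H}, \cite[Theorem 2.1.1]{SF}) says that a kernel $e^{\pm i\Lambda\Phi}b$ on $\R^s\times\R^s$, with $\Phi$ real, $b$ compactly supported and $|\det\partial_v\partial_{v'}\Phi|\ge c>0$, has $L^2$ operator norm $O(\Lambda^{-s/2})$. The constant depends only on $c$, the support and finitely many derivatives of $\Phi$ and $b$, and this fixes our choice of $N$. The bound is trivial if $\Lambda\le1$ or $s=0$. Taking $s=n-1$ gives $\norm{K_{t,t'}}_{L^2\to L^2}\lesssim1$.

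Suppose $t$ is one of the $y$ coordinates. Freeze the $m$ normal components of $v$ and of $v'$, and apply the theorem in the other $s=n-1-m$. The frozen components range over sets of measure at most $(2r/\tau)^m$. The Minkowski and Cauchy--Schwarz inequalities give
$$\norm{K_{t,t'}}_{L^2\to L^2}\lesssim\Lambda^{\frac m2}(r/\tau)^m=(\lambda r^2/\tau)^{\frac m2}.$$

If instead $t$ is one of the $z$ coordinates, then $\tau\le2r$ and so $\Lambda\le4\lambda r^2/\tau$. Schur's test with $|K|\lesssim\lambda^{n-1}$ bounds the norm by $C\Lambda^{n-1}$. Since $\min(1,\Lambda)^{n-1}\le\min(1,\Lambda)^{m/2}$, this suffices.
\end{proof}

\begin{proof}[Proof of Theorems \ref{hyp} and \ref{low}]
Let $\Pi_\lambda=1_{[\lambda-1,\lambda)}(\sqrt\Delta)$ and let $B_p(\lambda)$ be its norm from $L^2(M)$ to $L^p(Q)$. For $2\le p\le p_c$ define
$$\mu=n+1-\tfrac{n-1}{2}\,p,$$
so that $p=2,\frac{2n}{n-1},p_c$ correspond to $\mu=2,1,0$. By Proposition \ref{slice} and the Riesz--Thorin theorem, $\norm{K_{t,t'}}_{L^{p'}\to L^p}\lesssim\kappa(\tau)$, where
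\begin{equation}\label{kappa}
\kappa(\tau)^p=(\lambda/\tau)^{2-\mu}\min(1,\lambda r^2/\tau)^m\quad(0<\tau\le1)
\end{equation}
and $\kappa(\tau)=0$ for $\tau>1$. Now $\norm{\Pi_\lambda f}_{L^2}^2\le\langle F(\sqrt\Delta)f,f\rangle$. Taking $f$ supported in $Q$ and summing over the $n$ cones, we get
$$\norm{\Pi_\lambda f}^2_{L^2}\lesssim\sum_{j=1}^n\iint\kappa(|t-t'|)\,\norm{f}_{L^{p'}(\{x_j=t\})}\norm{f}_{L^{p'}(\{x_j=t'\})}\,dt\,dt'.$$
By duality, $B_p^2$ is at most a constant times the norm of convolution with $\kappa(|\cdot|)$ from $L^{p'}(\R)$ to $L^p(\R)$.

Suppose $p>2$ and $\mu\le m$. Lowering the power $m$ in \eqref{kappa} to $\mu$ gives $\kappa(\tau)\le(\lambda r^\mu/\tau)^{2/p}$. The Hardy--Littlewood--Sobolev inequality then yields
\begin{equation}\label{middle}
B_p^p\lesssim\lambda r^\mu.
\end{equation}
In the other cases with $p\le p_c$, Young's inequality yields
\begin{equation}\label{young}
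B_p^p\lesssim\int_0^1\kappa^{p/2}\,d\tau\lesssim\begin{cases}
\lambda^{\frac{3-\mu}2}r,&m=1<\mu,\\
\lambda r^2\log(1/r),&m=2,\ p=2,\\
\lambda r^2,&m\ge3,\ p=2.
\end{cases}
\end{equation}
Finally $B_\infty^2\lesssim\sup_{Q\times Q}|K|\lesssim\lambda^{n-1}$. H\"older's inequality and \eqref{middle} at $\mu=0$ then give
\begin{equation}\label{high}
B_p\lesssim\lambda^{\frac{n-1}2-\frac np},\qquad p\ge p_c.
\end{equation}

Since $r=Ch^\beta$, each of \eqref{middle}--\eqref{high} reads $B_p(\lambda)\lesssim(h\lambda)^\theta h^{-\sigma}$, with the stated $\sigma$ and the stated logarithm when $m=p=2$. Here $\theta\ge0$, and $\theta\le\frac12$ if $p\le p_c$. Put $W_\lambda=(1+|\lambda-h^{-1}|)(1+h\lambda)$. For $\rho\in[\lambda-1,\lambda)$ we have $W_\lambda\lesssim1+h^{-1}|h^2\rho^2-1|$, so a quasimode satisfies $\sum_{\lambda=1}^\infty W_\lambda^2\norm{\Pi_\lambda u}_{L^2}^2\lesssim\norm u_{L^2}^2$. Therefore
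$$\norm u_{L^p(Q)}\le\sum_{\lambda=1}^\infty B_p(\lambda)\norm{\Pi_\lambda u}_{L^2}\lesssim h^{-\sigma}\Big(\sum_{\lambda=1}^\infty(h\lambda)^{2\theta}W_\lambda^{-2}\Big)^{1/2}\norm u_{L^2}.$$
For $p\le p_c$ the last sum is at most $\sum(1+|\lambda-h^{-1}|)^{-2}\lesssim1$, and we are done.

For $p>p_c$ the same argument applies to $u-u^\sharp$, which involves only terms with $h\lambda\lesssim1$. If $H^2\subset L^p$, the rescaled Sobolev inequality gives
$$\norm{u^\sharp}_{L^p}\lesssim h^{\frac np-\frac n2}\norm{(1+h^2\Delta)u^\sharp}_{L^2}\lesssim h^{\frac12-\sigma}\norm u_{L^2}.$$
Otherwise $\norm{u^\sharp}_{L^p}\lesssim\norm u_{L^2}$ by hypothesis, and $\sigma>0$.
\end{proof}

\section{Model tubes}\label{tubes}

The flat examples of \cite{GHT,T} superpose the plane waves $e^{ix\cdot\xi/h}$ for which $|\xi|$ is within $h$ of $1$ and $\xi/|\xi|$ lies in a cap of radius $h^\alpha$, where $0\le\alpha\le\frac12$. These waves stay in phase on a tube of length $\approx h^{1-2\alpha}$ and radius $\approx h^{1-\alpha}$. By Plancherel's theorem, the normalised superposition has size $h^{-(1-\alpha)(n-1)/2}$ there.

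Write points of $S^n\subset\R^{n+1}$ as $x=(x_1,x_2,x'')$. The corresponding tube on the sphere is
$$\mathcal T_\alpha=\big\{x\in S^n: x_1>0,\ |x_2|\le\tfrac18h^{1-2\alpha},\ |x''|\le\tfrac18h^{1-\alpha}\big\}.$$
For every $j\ge1$, with $h^{-2}=j(j+n-1)$, Section \ref{sphere} provides $\phi_\alpha$ such that
\begin{equation}\label{tube}
h^2\Delta\phi_\alpha=\phi_\alpha,\qquad\norm{\phi_\alpha}_{L^2}=1,\qquad|\phi_\alpha|\gtrsim h^{-\frac{(1-\alpha)(n-1)}2}\ \text{ on }\mathcal T_\alpha.
\end{equation}
As in \cite{T}, this implies that all the exponents $\sigma$ are sharp.

\begin{example}\label{sharp}
Let $1\le k\le n-1$ and $\Sigma=S^n\cap\{x_{k+2}=\dots=x_{n+1}=0\}$. The axis of $\mathcal T_\alpha$ lies in $\Sigma$, and $m$ of its $n-1$ short directions are normal to $\Sigma$. So \eqref{tube} gives
\begin{equation}\label{lower}
\norm{\phi_\alpha}_{L^p(\Sigma_\beta)}\gtrsim h^{-\frac{(1-\alpha)(n-1)}2}\Big(h^{1-2\alpha}\,h^{(1-\alpha)(n-1)}\min(1,h^{\alpha+\beta-1})^m\Big)^{1/p}.
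\end{equation}
For $\alpha=0$ and $\alpha=1-\beta$, the right side is $h^{-\sigma}$ with $\sigma$ given by the first and second lines, respectively, of either theorem. For $\alpha=\frac12$ and $m=1$ we get the third line of Theorem \ref{hyp}.
\end{example}

\section{From zonal harmonics to tubes}\label{sphere}

In this section spheres carry their invariant probability measures. Let $\mathcal H_j$ be the space of spherical harmonics of degree $j\ge1$ on $S^n$. Its eigenvalue is $h^{-2}=j(j+n-1)$, so $jh\le1$, and its dimension is $D\approx h^{-(n-1)}$. For $\omega\in S^{n-1}=S^n\cap\{x_1=0\}$ and measurable $\Omega\subset S^{n-1}$ define
$$q_\omega(x)=(x_1+i\,\omega\cdot x)^j,\qquad Z_\Omega=\int_\Omega q_\omega\,d\omega.$$
Each $q_\omega$ is a rotation of the harmonic polynomial $\zeta^j$, where $\zeta=x_1+ix_2$. Hence $Z_\Omega\in\mathcal H_j$. The use of the $q_\omega$ as plane waves on the sphere is classical; see \cite{Sh}.

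The full integral $Z=Z_{S^{n-1}}$ is invariant under the rotations fixing $e_1$, and $Z(e_1)=1$. It is therefore the zonal harmonic, a fact known as Laplace's formula. Thus $DZ$ is the reproducing kernel of $\mathcal H_j$ at $e_1$ \cite[Chapter IV, \S2]{SW}, and $\norm Z_{L^2}^2=1/D$. The next inequality takes the place of Plancherel's theorem.

\begin{prop}\label{norm}
For every measurable $\Omega$ we have $\norm{Z_\Omega}_{L^2}^2\le|\Omega|/D$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{gram}
\langle q_\omega,q_\eta\rangle=\Big(\frac{1+\omega\cdot\eta}2\Big)^j\norm{\zeta^j}_{L^2}^2\ge0.
\end{equation}
After a rotation, $\eta=e_2$ and $q_\eta=\zeta^j$. Expand the $j$th power of
$$x_1+i\,\omega\cdot x=\frac{1+\omega_2}2\,\zeta+\frac{1-\omega_2}2\,\bar\zeta+i\,\omega''\cdot x''$$
into monomials in $\zeta,\bar\zeta,x''$. Integration in $\arg\zeta$ shows that every monomial other than $\zeta^j$ is orthogonal to $\zeta^j$. This proves \eqref{gram}.

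By symmetry $\langle q_\omega,Z\rangle$ does not depend on $\omega$, so it equals its mean $\norm Z_{L^2}^2$. Positivity now gives
\[
\norm{Z_\Omega}_{L^2}^2=\int_\Omega\int_\Omega\langle q_\omega,q_\eta\rangle\,d\eta\,d\omega\le\int_\Omega\langle q_\omega,Z\rangle\,d\omega=\frac{|\Omega|}D.\qedhere
\]
\end{proof}

\begin{prop}\label{point}
Let $0\le\alpha\le\frac12$ and $\Omega=\{\omega:|\omega-e_2|\le h^\alpha\}$. Then $|Z_\Omega|\ge\frac12|\Omega|$ on $\mathcal T_\alpha$.
\end{prop}

\begin{proof}
Let $x\in\mathcal T_\alpha$ and $\omega\in\Omega$. Since $|x''|^2\le h/64$, we have $|\zeta|^{2j}=(1-|x''|^2)^j\ge\frac{63}{64}$, and so $|\zeta|\ge|\zeta|^j\ge\frac34$. Since $1-\omega_2=\frac12|\omega-e_2|^2$,
$$|(\omega-e_2)\cdot x|\le\tfrac12h^{2\alpha}|x_2|+h^\alpha|x''|\le\tfrac3{16}h\le\frac{|\zeta|}{4j}.$$
But $q_\omega/\zeta^j=(1+i(\omega-e_2)\cdot x/\zeta)^j$, so
\begin{equation}\label{phase}
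|q_\omega(x)/\zeta^j-1|\le e^{1/4}-1<\tfrac13.
\end{equation}
Integrating over $\Omega$ gives $|Z_\Omega(x)|\ge\frac23|\zeta|^j|\Omega|\ge\frac12|\Omega|$.
\end{proof}

For this cap put $\phi_\alpha=Z_\Omega/\norm{Z_\Omega}_{L^2}$. The two propositions give
$$|\phi_\alpha|\ge\tfrac12\sqrt{D|\Omega|}\approx h^{-\frac{(1-\alpha)(n-1)}2}\quad\text{on }\mathcal T_\alpha.$$
This is \eqref{tube}, and the proof of sharpness is complete.

The example in \cite[Propositions 3.1 and 3.2]{T} is a finite sum. Sharpness does not require that form, but it can be recovered by using the decay in \eqref{gram}, in the manner of \cite{Han,GZZ}. Fix $0<\epsilon\le1$ and let $S$ be a maximal $h^{1/2}$-separated subset of the cap $|\omega-e_2|\le\epsilon h^\alpha$. Then $\#S\approx_\epsilon h^{(\alpha-1/2)(n-1)}$, and each $\omega\in S$ has $|1-\omega_2|\le\epsilon h^{2\alpha}$ and $|\omega''|\le\epsilon h^\alpha$. The first factor in \eqref{gram} lies in $[0,e^{-j|\omega-\eta|^2/4}]$ and equals $1$ when $\omega=\eta$, so its sum over $\eta\in S$ is comparable to $1$. Also $\norm{\zeta^j}_{L^2}^2=\int(1-|x''|^2)^j\approx h^{(n-1)/2}$. Hence $h^{-\alpha(n-1)/2}\sum_{\omega\in S}q_\omega$ has norm comparable to $1$, and by \eqref{phase} it obeys the lower bound in \eqref{tube}.

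\section{Reading off the critical scale}\label{scale}

Section 4 of \cite{T} proposes that the sharp tube is the one whose length dominates the time integral in the upper bound. In the present proof this is an identity. Take $\lambda=h^{-1}$, $r=h^\beta$ and $\tau=h^{1-2\alpha}$, and define $\mu$ and $\kappa$ by the same formulas for all finite $p\ge2$. The $p$th power of the right side of \eqref{lower} is exactly
$$\tau\kappa(\tau)^{p/2}=\lambda r^\mu\,(\tau/\tau_*)^{\mu/2}\min(1,\tau_*/\tau)^{m/2},\qquad\tau_*=h^{2\beta-1}.$$
So the tube of length $\tau$ realises the part of $\int\kappa^{p/2}$ that comes from times comparable to $\tau$. Over $h\le\tau\le1$ this quantity is largest
\begin{itemize}
\item at $\tau=h$ if $\mu\le0$;
\item at $\tau=\tau_*$ if $0\le\mu\le m$;
\item at $\tau=1$ if $\mu\ge m$.
\end{itemize}
These are the choices $\alpha=0$, $1-\beta$ and $\frac12$ of Example \ref{sharp}.

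\end{document}
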